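\documentclass{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cases}
\usepackage{stmaryrd}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sone}{\mathbb{S}^1}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for the Langmuir film problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mori, Okabe and Sakakibara proved that the boundary integral equation of the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model, in DeTurck form, is locally well-posed for embedded curves of class $H^2$. We give a short, self-contained proof of their theorem. We factor the nonlocal term through one bounded trilinear map, so that it becomes a lower-order part of a quasilinear operator. A single energy estimate then gives uniqueness and inverts the linearized equation. Existence, Lipschitz dependence on the initial curve and instantaneous smoothing follow from the inverse and implicit function theorems. Separately, we show that the surface velocity is not $C^1$ up to the interface unless the interface is a circle, and we prove the equivalence with the ILLSS system in a class that allows for this.
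\end{abstract}

\section{Introduction}
\label{sec:intro}

A Langmuir film is a layer of molecular thickness resting on a liquid. When two phases coexist in the film, line tension pulls each domain towards a disc, and the viscosity of the liquid below resists the motion. Alexander et al.~\cite{ABMMWZ} described this relaxation by the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model and reduced it to a boundary integral equation. Had\v{z}i\'c and Menon~\cite{HM} identified its gradient flow structure.

We use the formulation of Mori, Okabe and Sakakibara~\cite{MOS}. The liquid fills $B=\mathbb{R}^2\times(-\infty,0)$. A Jordan curve $\Gamma=\Gamma(t)$, with outward normal $\nu$ and curvature $\kappa$, divides $\partial B\simeq\mathbb{R}^2$ into an interior $\Omega_-$ and an exterior $\Omega_+$. The bulk velocity $v=(v_\parallel,v_3)$, the bulk pressure $q$, and their surface counterparts $u$ and $p$ satisfy
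\begin{subnumcases}{\label{eq:ILLSS}}
    -\triangle v+\nabla q=0,\quad \nabla\cdot v=0 & in $B$,\\
    v_3=0,\quad v_\parallel=u & on $\partial B\setminus\Gamma$,\\
    \nabla p=-\partial_{x_3}v_\parallel,\quad \nabla\cdot u=0 & on $\partial B\setminus\Gamma$,\\
    \llbracket u\cdot\nu\rrbracket=0,\quad \llbracket p\rrbracket=\kappa & on $\Gamma$,
\end{subnumcases}
where $\llbracket\cdot\rrbracket$ is the interior trace minus the exterior trace. The curve moves with normal velocity $U=u\cdot\nu$. Eliminating the fields leaves
\begin{equation}
    U=-\frac{\kappa}{\pi}+F,\qquad
    F(z)=-\frac{1}{2\pi}\int_\Gamma\frac{(\nu(z)\cdot(z-y))\,(\nu(y)\cdot(z-y))}{|z-y|^3}\,\kappa(y)\dd s(y).
    \label{eq:BIE}
\end{equation}

The main theorem of~\cite{MOS}, Theorem~5.1 there, states that the DeTurck form of \eqref{eq:BIE} is locally well-posed for embedded $H^2$ curves. Its proof, the only one we know of, has three parts. First, variations of all orders of the three factors of the kernel are estimated with the Hardy--Littlewood maximal function. Second, maximal $L^2$-regularity is derived from a localized resolvent estimate, analytic semigroups and de Simon's theorem. Third, a contraction is constructed as in the abstract quasilinear theory~\cite{KPW}. Smoothing is then obtained by a time scaling and an elliptic bootstrap.

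We prove the same theorem, with the same hypotheses and function spaces, and use no result of~\cite{MOS}. The paper consists of the following parts.
\begin{enumerate}
    \item \textbf{Factorization of the nonlocal term.}
    We write $F\nu=R(\gamma)\gamma$, where the linear operator $R(\gamma)\colon C^2\to H^1$ depends smoothly on $\gamma\in H^2$. The singularity sits in a fixed trilinear map, which is estimated once, by Hardy's inequality. No variation of the kernel is computed.

    \item \textbf{Well-posedness from one energy estimate.}
    One integration by parts and Gronwall's inequality control the linearized equation along any path of curves. This replaces the resolvent and semigroup theory. The inverse function theorem then gives existence and Lipschitz dependence together, in place of the contraction argument.

    \item \textbf{Smoothing without a bootstrap.}
    We translate in space while scaling in time, so no estimate in higher Sobolev norms is needed.

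    \item \textbf{Equivalence with the ILLSS model.}
    Theorem~5.3 of~\cite{MOS} recovers a solution of \eqref{eq:ILLSS} with $u\in C^1(\overline{\Omega_\pm})$. We show that this regularity fails for every non-circular interface, and we prove the rest of that statement. This part is not used in the other three.
\end{enumerate}

The general methods are known. The DeTurck formulation, the function spaces and the cancellation coming from the two normals in \eqref{eq:BIE} are those of~\cite{MOS}. Difference quotients under a chord-arc condition are standard for moving curves; see, e.g.,~\cite{MRS}. The energy estimate is of the type in~\cite{LM}. Obtaining short-time existence from the inverse function theorem, by discarding the error of an approximate solution near $t=0$, is Hamilton's device~\cite{Hamilton}; see also~\cite{MM}. The parameter trick is due to Angenent~\cite{Angenent}, and its space-time form is developed in~\cite{EPS}. The stream-function representation of the flow goes back to~\cite{ABMMWZ}. Our contribution is the factorization, the short route to the theorem that it opens, and the correction in item~4.

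Section~\ref{sec:preliminaries} contains the factorization and the energy estimate. The main theorem is proved in Subsection~\ref{subsec:wp}, smoothing in Subsection~\ref{subsec:reg}, and the equivalence in Subsection~\ref{subsec:equiv}.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\Sone=\mathbb{R}/\mathbb{Z}$. Unless another domain is shown, $L^2$, $H^k$ and $C^k$ are spaces of scalar or $\mathbb{R}^2$-valued functions on $\Sone$, and a prime is the derivative on $\Sone$. We use the norms $\|\varphi\|_{H^k}^2=\|\varphi\|_{L^2}^2+\|\partial_x^k\varphi\|_{L^2}^2$. We write $B_\varepsilon(\gamma)$ for an open ball in $H^2$, $\mathcal{B}(Y,Z)$ for the bounded linear operators, and $(a_1,a_2)^\perp=(a_2,-a_1)$. ``Smooth'' means $C^\infty$ in the sense of Fr\'echet.

\subsection{Admissible set and function spaces}

The admissible curves form the set
\[
    V\coloneqq\{\gamma\in H^2\mid|\gamma|_\ast>0\},\qquad
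    |\gamma|_\ast\coloneqq\inf_{y\in\Sone,\ 0<|h|\le1/2}\frac{|\gamma(y+h)-\gamma(y)|}{|h|}.
\]
It is open in $H^2$, because $\bigl||\gamma|_\ast-|\eta|_\ast\bigr|\le\|\gamma'-\eta'\|_{L^\infty}$. For $\gamma\in V$ we have $|\gamma'|\ge|\gamma|_\ast$, and we set
\[
    \tau(\gamma)\coloneqq\frac{\gamma'}{|\gamma'|},\qquad
    \nu(\gamma)\coloneqq\tau(\gamma)^\perp,\qquad
    a(\gamma)\coloneqq\frac{1}{\pi|\gamma'|^2}.
\]
By the Frenet formula $\tau'=-\kappa|\gamma'|\nu$, the nonlocal term in \eqref{eq:BIE} is
\begin{equation}
    F(\gamma)(x)=\frac{1}{2\pi}\int_{\Sone}\frac{(\nu(x)\cdot r)\,(\tau'(y)\cdot r)}{|r|^3}\dd y,\qquad r=\gamma(x)-\gamma(y).
    \label{eq:F}
\end{equation}
The DeTurck form of \eqref{eq:BIE}, which is the problem treated in~\cite[Theorem~5.1]{MOS}, reads
\begin{equation}
    \partial_t\gamma=N(\gamma)\coloneqq a(\gamma)\gamma''+F(\gamma)\nu(\gamma),\qquad\gamma(0)=\gamma_1.
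    \label{eq:IVP}
\end{equation}
Its normal component is \eqref{eq:BIE}. Solutions are sought in
\[
    \mathcal{U}(0,T)\coloneqq\mathbb{E}(0,T)\cap C([0,T];V),\qquad
    \mathbb{E}(0,T)\coloneqq H^1(0,T;H^1)\cap L^2(0,T;H^3).
\]

We recall four standard facts. Put $J\coloneqq[-\frac12,\frac12]$.
\begin{enumerate}
    \item[(a)] The space $\mathbb{E}(0,T)$ embeds in $C([0,T];H^2)$, so $\mathcal{U}(0,T)$ is open in it. For $\varphi\in\mathbb{E}(0,T)$, the function $\|\varphi\|_{H^2}^2$ is absolutely continuous in time, and
    \[
        \frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\varphi\|_{H^2}^2=\langle\partial_t\varphi,\varphi\rangle,\qquad
        \langle g,\varphi\rangle\coloneqq\int_{\Sone}(g\cdot\varphi-g'\cdot\varphi''')\dd x\le\|g\|_{H^1}\|\varphi\|_{H^3}.
    \]
    This follows by truncating the Fourier series in $x$; see also~\cite[Chapter~1]{LM}.

    \item[(b)] The scalar spaces $H^1$ and $H^1(J)$ are Banach algebras. In either one, $g\mapsto g^\alpha$ with $\alpha\in\mathbb{R}$ is smooth on the open set of positive functions, by the binomial series for $(g+l)^\alpha=g^\alpha(1+l/g)^\alpha$. Hence $\tau,\nu,a\in C^\infty(V;H^1)$.

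    \item[(c)] Let $K$ be a compact metric space and let $\mathcal{H}$ be a smooth map from an open subset $O$ of a Banach space to a Banach space $Z$. Then $g\mapsto\mathcal{H}\circ g$ is smooth from $C(K;O)$ to $C(K;Z)$, and its derivatives are computed pointwise~\cite[Section~2.4]{AMR}.

    \item[(d)] Since $\|g(\theta\,\cdot)\|_{L^2(J)}\le\theta^{-1/2}\|g\|_{L^2(J)}$ for $0<\theta\le1$, Minkowski's inequality gives Hardy's inequality
    \[
        \Bigl\|\int_0^1|g(\theta\,\cdot)|\dd\theta\Bigr\|_{L^2(J)}\le2\|g\|_{L^2(J)}.
    \]
\end{enumerate}

\subsection{The nonlocal term}

\begin{lemma}
    \label{lem:R}
    There is a map $R\in C^\infty(V;\mathcal{B}(C^2,H^1))$ such that $F(\gamma)\nu(\gamma)=R(\gamma)\gamma$ for all $\gamma\in V\cap C^2$.
\end{lemma}

\begin{proof}
    For $(y,h)\in\Sone\times J$ consider the difference quotient
    \[
        P\varphi(y,h)\coloneqq\frac{\varphi(y+h)-\varphi(y)}{h}=\int_0^1\varphi'(y+\theta h)\dd\theta,\qquad
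        \partial_hP\varphi(y,h)=\int_0^1\theta\,\varphi''(y+\theta h)\dd\theta.
    \]

    \textit{Step 1: The regular factor.}
    Let $X\coloneqq C(\Sone_y;H^1(J_h))$, and let $X_0$ be the closed subspace of functions that vanish at $h=0$. By (d) and the continuity of translations in $H^2$, the linear map $P\colon H^2\to X$ is bounded. So is the map $H^1\to X$ that sends $g$ to $g(y+h)$. For $\gamma\in V$ we have $|P\gamma|\ge|\gamma|_\ast>0$. Thus, by (b) and (c),
    \[
        \omega(\gamma)(y,h)\coloneqq\frac{\nu(\gamma)(y+h)\cdot P\gamma(y,h)}{|P\gamma(y,h)|^3}
    \]
    defines a smooth map from $V$ to $X$. Its values lie in $X_0$, because $P\gamma(y,0)=\gamma'(y)\perp\nu(y)$.

    \textit{Step 2: A trilinear map.}
    For arbitrary $\omega\in X_0$, $w\in L^2$ and $\varphi\in C^2$, put
    \[
        m(y,h)\coloneqq\frac{P\varphi(y,h)-\varphi'(y)}{|h|},\qquad
        k(y,h)\coloneqq\omega(y,h)\,w(y)\cdot m(y,h),\qquad
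        \mathcal{T}(\omega,w,\varphi)(x)\coloneqq\int_Jk(x-h,h)\dd h.
    \]
    We claim that $\mathcal{T}\colon X_0\times L^2\times C^2\to H^1$ is bounded. From $|\partial_hP\varphi|\le\frac12\|\varphi''\|_{L^\infty}$ we get $|m|\le\frac12\|\varphi''\|_{L^\infty}$ and $|\partial_hm|\le\|\varphi''\|_{L^\infty}/|h|$. Hence $k(y,\cdot)$ extends continuously by zero to $h=0$, and for $h\ne0$
    \[
        |k|+|\partial_hk|\le|w(y)|\,\|\varphi''\|_{L^\infty}\bigl(|\omega|+|\partial_h\omega|+|\omega/h|\bigr).
    \]
    Since $\omega/h=\int_0^1(\partial_h\omega)(y,\theta h)\dd\theta$, fact (d) yields
    \[
        \|k\|_{L^2(\Sone;H^1(J))}\le C\|\omega\|_X\|w\|_{L^2}\|\varphi\|_{C^2}.
    \]
    For smooth $k$, and by density for every $k\in L^2(\Sone;H^1(J))$, we have
    \[
        \partial_x\int_Jk(x-h,h)\dd h=\int_J(\partial_hk)(x-h,h)\dd h-k\bigl(x-\tfrac12,\tfrac12\bigr)+k\bigl(x+\tfrac12,-\tfrac12\bigr).
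    \]
    The $L^2$-norms of these three terms, and that of $\mathcal{T}(\omega,w,\varphi)$, are at most $C\|k\|_{L^2(\Sone;H^1(J))}$. This proves the claim.

    \textit{Step 3: The factorization.}
    Define
    \[
        R(\gamma)\varphi\coloneqq\frac{1}{2\pi}\,\mathcal{T}\bigl(\omega(\gamma),\tau(\gamma)',\varphi\bigr)\,\nu(\gamma).
    \]
    The operator $R(\gamma)$ is a bounded trilinear function of $(\omega(\gamma),\tau(\gamma)',\nu(\gamma))\in X_0\times L^2\times H^1$, so it is smooth in $\gamma\in V$. In \eqref{eq:F}, substitute $y=x-h$. Then $r=hP\gamma(y,h)$, and the integrand becomes $\omega(\gamma)\,\tau'(y)\cdot P\gamma/|h|$. As $\tau'(y)\cdot\gamma'(y)=0$, we may replace $P\gamma$ by $P\gamma-\gamma'(y)$. This gives $F(\gamma)\nu(\gamma)=R(\gamma)\gamma$.
\end{proof}

Since $H^3\hookrightarrow C^2$, the right-hand side of \eqref{eq:IVP} takes the form
\begin{equation}
    N(\gamma)=L(\gamma)\gamma\quad(\gamma\in V\cap H^3),\qquad
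    L(\gamma)\coloneqq a(\gamma)\partial_x^2+R(\gamma),\qquad
    L\in C^\infty(V;\mathcal{B}(H^3,H^1)).
    \label{eq:L}
\end{equation}

\subsection{Energy estimate and linearization}

\begin{lemma}
    \label{lem:energy}
    Let $\gamma\in C([0,T];V)$ and $b\in L^2(0,T)$. For $s\in[0,1]$ put $L_s\coloneqq(1-s)\partial_x^2+sL(\gamma)$. Suppose that $\varphi\in\mathbb{E}(0,T)$ and $\beta\in L^2(0,T)$ satisfy
    \[
        \|\partial_t\varphi-L_s\varphi\|_{H^1}\le b\,\|\varphi\|_{H^2}+\beta\qquad\text{for a.e. }t\in(0,T).
    \]
    Then $\|\varphi\|_{\mathbb{E}(0,T)}\le C\bigl(\|\varphi(0)\|_{H^2}+\|\beta\|_{L^2(0,T)}\bigr)$, where $C$ depends only on $\gamma$, $b$ and $T$.
\end{lemma}

\begin{proof}
    Write $L_s=a_s\partial_x^2+sR(\gamma)$ with $a_s=1-s+sa(\gamma)$. The set $\gamma([0,T])$ is compact in $V$. Hence, uniformly in $s$ and $t$, we have $a_s\ge c>0$ and $\|a_s\|_{H^1}+\|R(\gamma)\|_{\mathcal{B}(C^2,H^1)}\le C$. Therefore
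    \begin{align*}
        \langle L_s\varphi,\varphi\rangle
        &=-\int_{\Sone}a_s|\varphi'''|^2\dd x+\int_{\Sone}\varphi''\cdot(a_s\varphi-a_s'\varphi''')\dd x+s\langle R(\gamma)\varphi,\varphi\rangle\\
        &\le-c\|\varphi\|_{H^3}^2+C\|\varphi\|_{C^2}\|\varphi\|_{H^3}.
    \end{align*}
    We use (a), the interpolation inequality $\|\varphi\|_{C^2}^2\le C\|\varphi\|_{H^2}\|\varphi\|_{H^3}$ and Young's inequality to obtain
    \[
        \frac{\mathrm{d}}{\mathrm{d}t}\|\varphi\|_{H^2}^2+c\|\varphi\|_{H^3}^2\le C(1+b^2)\|\varphi\|_{H^2}^2+C\beta^2.
    \]
    Gronwall's inequality gives the asserted bound for $\varphi$ in $C([0,T];H^2)\cap L^2(0,T;H^3)$. The bound for $\partial_t\varphi$ follows from $\|\partial_t\varphi\|_{H^1}\le C\|\varphi\|_{H^3}+b\|\varphi\|_{H^2}+\beta$.
\end{proof}

\begin{proposition}
    \label{prop:iso}
    For every $T>0$, the map
    \[
        \Phi\colon\mathcal{U}(0,T)\to L^2(0,T;H^1)\times H^2,\qquad
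        \Phi(\gamma)\coloneqq\bigl(\partial_t\gamma-N(\gamma),\,\gamma(0)\bigr),
    \]
    is smooth, and its derivative $\mathcal{D}\Phi(\gamma)$ is an isomorphism at every $\gamma\in\mathcal{U}(0,T)$.
\end{proposition}

\begin{proof}
    By \eqref{eq:L}, (a) and (c), the map $\gamma\mapsto L\circ\gamma$ is smooth into $C([0,T];\mathcal{B}(H^3,H^1))$. The action of this space on $L^2(0,T;H^3)$ is bounded and bilinear. Hence $\Phi$ is smooth, and
    \[
        \mathcal{D}\Phi(\gamma)\varphi=\bigl(\partial_t\varphi-L(\gamma)\varphi-\mathcal{D}L(\gamma)[\varphi]\gamma,\ \varphi(0)\bigr),\qquad
        \|\mathcal{D}L(\gamma)[\varphi]\gamma\|_{H^1}\le C\|\gamma\|_{H^3}\|\varphi\|_{H^2}.
    \]
    Let $\mathcal{P}_0\varphi\coloneqq(\partial_t\varphi-\varphi'',\varphi(0))$ and $\mathcal{P}_s\coloneqq(1-s)\mathcal{P}_0+s\,\mathcal{D}\Phi(\gamma)$. Lemma~\ref{lem:energy} with $b=C\|\gamma\|_{H^3}$ gives
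    \[
        \|\varphi\|_{\mathbb{E}(0,T)}\le C\|\mathcal{P}_s\varphi\|\qquad\text{for all }s\in[0,1].
    \]
    In particular, the heat operator $\mathcal{P}_0$ has closed range. This range contains all data that are trigonometric polynomials in $x$, since for these the heat equation is a finite system of linear ODEs. So $\mathcal{P}_0$ is onto. By the method of continuity~\cite[Theorem~5.2]{GT}, the uniform bound carries surjectivity from $\mathcal{P}_0$ to $\mathcal{P}_1=\mathcal{D}\Phi(\gamma)$.
\end{proof}

\section{Well-posedness and regularity}

\subsection{Well-posedness}
\label{subsec:wp}

\begin{theorem}[{\cite[Theorem~5.1]{MOS}}]
    \label{thm:wp}
    Each $\gamma_0\in V$ has constants $T,\varepsilon,C>0$ with the following properties. The ball $B_\varepsilon(\gamma_0)$ lies in $V$. For each $\gamma_1$ in this ball, \eqref{eq:IVP} has exactly one solution $\gamma(\cdot\,;\gamma_1)$ in $\mathbb{E}(0,T)\cap C([0,T];V)$. Moreover,
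    \[
        \|\gamma(\cdot\,;\gamma_1)-\gamma(\cdot\,;\gamma_2)\|_{\mathbb{E}(0,T)}\le C\|\gamma_1-\gamma_2\|_{H^2}\qquad\text{for all }\gamma_1,\gamma_2\in B_\varepsilon(\gamma_0).
    \]
\end{theorem}

\begin{proof}
    \textit{Step 1: Uniqueness, on any time interval.}
    Let $\gamma,\eta\in\mathcal{U}(0,T)$ be solutions with the same initial value, and put $\varphi=\gamma-\eta$. The map $L$ is locally Lipschitz, hence Lipschitz on the compact set $\gamma([0,T])\cup\eta([0,T])$. Thus
    \[
        \|\partial_t\varphi-L(\gamma)\varphi\|_{H^1}=\|(L(\gamma)-L(\eta))\eta\|_{H^1}\le C\|\eta\|_{H^3}\|\varphi\|_{H^2},
    \]
    and Lemma~\ref{lem:energy} with $s=1$ and $\beta=0$ gives $\varphi=0$.

    \textit{Step 2: Existence and Lipschitz dependence.}
    Let $\bar\gamma\in\mathbb{E}(0,1)$ solve the heat equation with $\bar\gamma(0)=\gamma_0$. As $V$ is open, $\bar\gamma\in\mathcal{U}(0,T_0)$ for some $T_0>0$. We consider $\Phi$ on the interval $(0,T_0)$ and write $\Phi(\bar\gamma)=(\bar g,\gamma_0)$. By Proposition~\ref{prop:iso} and the inverse function theorem, there is $\varepsilon>0$ such that $\Phi$ has a smooth and Lipschitz local inverse
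    \[
        \Phi^{-1}\colon\bigl\{g\bigm|\|g-\bar g\|_{L^2(0,T_0;H^1)}<\varepsilon\bigr\}\times B_\varepsilon(\gamma_0)\to\mathcal{U}(0,T_0).
    \]
    Choose $T\in(0,T_0)$ with $\|\bar g\|_{L^2(0,T;H^1)}<\varepsilon$. Let $g$ equal $0$ on $(0,T)$ and $\bar g$ on $(T,T_0)$. For $\gamma_1\in B_\varepsilon(\gamma_0)$ set
    \[
        \gamma(\cdot\,;\gamma_1)\coloneqq\Phi^{-1}(g,\gamma_1)\big|_{[0,T]}.
    \]
    This function belongs to $\mathcal{U}(0,T)$ and starts from $\gamma_1$, so $\gamma_1\in V$. It solves \eqref{eq:IVP} because $g=0$ on $(0,T)$. It is Lipschitz in $\gamma_1$ because $\Phi^{-1}$ is.
\end{proof}

\subsection{Regularity and instantaneous smoothing}
\label{subsec:reg}

\begin{theorem}[{\cite[Theorem~5.2]{MOS}}]
    \label{thm:reg}
    Every solution $\gamma\in\mathcal{U}(0,T)$ of \eqref{eq:IVP} belongs to $C^\infty(\Sone\times(0,T))$.
\end{theorem}

\begin{proof}
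    Fix $(x_0,t_0)\in\Sone\times(0,T)$, and consider the problem
    \[
        \partial_t\psi=\lambda N(\psi)+\mu\psi',\qquad\psi(0)=\gamma(0),\qquad\psi\in\mathcal{U}(0,t_0).
    \]
    At $(\lambda,\mu)=(1,0)$ it is solved by $\gamma$, and its linearization in $\psi$ is $\mathcal{D}\Phi(\gamma)$. By Proposition~\ref{prop:iso} and the implicit function theorem, it has solutions $\psi_{\lambda,\mu}$ that depend smoothly on $(\lambda,\mu)$ near $(1,0)$. We may assume $0<\lambda t_0<T$.

    The map $N$ commutes with translations of $\Sone$. By the chain rule, $(x,t)\mapsto\psi_{\lambda,\mu}(x-\mu t/\lambda,\,t/\lambda)$ therefore lies in $\mathcal{U}(0,\lambda t_0)$ and solves \eqref{eq:IVP}. By uniqueness it equals $\gamma$, so
    \[
        \gamma(x_0+\mu t_0,\lambda t_0)=\psi_{\lambda,\mu}(x_0,t_0).
    \]
    Evaluation at $(x_0,t_0)$ is bounded and linear on $\mathbb{E}(0,t_0)$, so the right-hand side is smooth in $(\lambda,\mu)$. Since $t_0>0$, this says that $\gamma$ is smooth near $(x_0,t_0)$.
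\end{proof}

\subsection{Equivalence with the ILLSS model}
\label{subsec:equiv}

The proof of well-posedness and smoothing is now complete. It remains to relate \eqref{eq:BIE} to \eqref{eq:ILLSS}.

\begin{definition}
    \label{def:solution}
    By a \textit{solution} of \eqref{eq:ILLSS} we mean a quadruplet $(v,q,u,p)$ that satisfies the equations pointwise and has the following properties.
    \begin{enumerate}
        \item \textbf{Regularity.} $v\in C^2(B)\cap C^1(\overline{B}\setminus\Gamma)$ and $q\in C^1(B)\cap C^0(\overline{B}\setminus\Gamma)$. On each side of $\Gamma$, $p\in C^1(\overline{\Omega_\pm})$ and $u\in C^1(\Omega_\pm)\cap C^0(\overline{\Omega_\pm})$.
        \item \textbf{Decay.} At infinity, $v$, $u$, $p$ are $\mathcal{O}(|x|^{-2})$, $\nabla v$ and $q$ are $\mathcal{O}(|x|^{-3})$, and $\nabla q$ is $\mathcal{O}(|x|^{-4})$.
        \item \textbf{Finite energy.} $\nabla v,\nabla q\in L^2(B)$.
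    \end{enumerate}
\end{definition}

The classical solutions of~\cite[Definition~2.1]{MOS} are the solutions for which, in addition, $u\in C^1(\overline{\Omega_\pm})$.

\begin{theorem}
    \label{thm:equiv}
    For every smooth Jordan curve $\Gamma$, the system \eqref{eq:ILLSS} has exactly one solution. It satisfies $q=0$ and
    \begin{equation}
        u(x)=-\frac{1}{2\pi}\int_\Gamma\frac{(x-y)\cdot\nu(y)}{|x-y|^3}\,(x-y)\,\kappa(y)\dd s(y)\qquad(x\in\partial B\setminus\Gamma),
        \label{eq:u}
    \end{equation}
    the field $v$ is the Poisson integral of $(u,0)$, and $u\cdot\nu$ on $\Gamma$ is given by \eqref{eq:BIE}. Thus a smooth family of curves evolves by the ILLSS model if and only if it evolves by \eqref{eq:BIE}. This applies to the curves of Theorem~\ref{thm:wp} for $0<t<T$.

    If $\Gamma$ is not a circle, then $\nabla u$ is unbounded on both sides of $\Gamma$.
\end{theorem}

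\begin{proof}
    Orient $\Gamma$ counterclockwise, so that $\nu=\tau^\perp$, $\partial_s\tau=-\kappa\nu$ and $\partial_s\nu=\kappa\tau$. For $x\in\mathbb{R}^2$ and $y\in\Gamma$, put $r=x-y$, and let $\partial_s$ act on $y$. From $|r|^2\nu=(r\cdot\nu)r+(r\cdot\tau)r^\perp$ we get
    \begin{equation}
        \partial_s\frac{r^\perp}{|r|}=-\frac{(r\cdot\nu)\,r}{|r|^3},\qquad
        \partial_s\frac{r^\perp}{|r|^2}=\nabla_x\frac{r\cdot\nu}{|r|^2}.
        \label{eq:identities}
    \end{equation}

    \textit{Step 1: Construction.}
    With $\rho=(|r|^2+x_3^2)^{1/2}$, define $v_3=q=0$, $u=v_\parallel|_{x_3=0}$, and
    \[
        v_\parallel(x,x_3)\coloneqq-\frac{1}{2\pi}\int_\Gamma\frac{r^\perp}{\rho-x_3}\,\partial_s\kappa\dd s,\qquad
        p(x)\coloneqq-\frac{1}{2\pi}\int_\Gamma\frac{r\cdot\nu}{|r|^2}\,\kappa\dd s.
    \]
    The first kernel is $(\nabla_xG)^\perp$, where $G=\rho+x_3\log(\rho-x_3)$ satisfies $\triangle_xG=1/\rho=-\partial_{x_3}^2G$. Hence $v$ is harmonic and divergence-free, and $\nabla\cdot u=0$ off $\Gamma$.

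    On $\{x_3\le0\}$ this kernel is homogeneous of degree zero in $(r,x_3)$, and smooth away from the origin. It is bounded, so $v$ is continuous on $\overline{B}$ and $\llbracket u\cdot\nu\rrbracket=0$. Its gradient is $\mathcal{O}(1/\rho)$, so $\nabla v$ is square integrable on bounded subsets of $B$ by Minkowski's inequality. The moments $\int_\Gamma\partial_s\kappa\dd s$ and $\int_\Gamma y\,\partial_s\kappa\dd s=-\int_\Gamma\partial_s\nu\dd s$ vanish, so Taylor's formula gives the decay of $v$, $\nabla v$ and $u$. Being bounded, harmonic and continuous on $\overline{B}$, the field $v$ is the Poisson integral of its trace.

    The function $p$ is the real part of the Cauchy integral $\frac{1}{2\pi\mathrm{i}}\oint_\Gamma\frac{\kappa(y)}{y-x}\dd y$. On a smooth curve, a Cauchy integral with smooth density is $C^1$ up to each side and jumps by its density~\cite[Chapter~2]{Mus}. So $p\in C^1(\overline{\Omega_\pm})$ and $\llbracket p\rrbracket=\kappa$. The decay of $p$ follows from $\int_\Gamma\kappa\nu\dd s=0$. Finally, integration by parts and \eqref{eq:identities} give
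    \[
        \partial_{x_3}v_\parallel\big|_{x_3=0}=-\frac{1}{2\pi}\int_\Gamma\frac{r^\perp}{|r|^2}\,\partial_s\kappa\dd s=-\nabla p\qquad\text{off }\Gamma.
    \]
    Thus $(v,q,u,p)$ is a solution.

    \textit{Step 2: The velocity near $\Gamma$.}
    We have $u=-\frac{1}{2\pi}\int_\Gamma|r|^{-1}r^\perp\partial_s\kappa\dd s$. For $x\notin\Gamma$, integration by parts gives \eqref{eq:u}. For $x\in\Gamma$, the factor $r^\perp/|r|$ jumps from $\nu(x)$ to $-\nu(x)$ as $y$ passes $x$. This adds the boundary term $-\kappa(x)\nu(x)/\pi$, and the normal component of the result is \eqref{eq:BIE}.

    Off $\Gamma$, the identity $\triangle_xG=1/\rho$ gives the vorticity
    \[
        \partial_1u_2-\partial_2u_1=\frac{1}{2\pi}\int_\Gamma\frac{\partial_s\kappa(y)}{|x-y|}\dd s(y).
    \]
    If $\Gamma$ is not a circle, then $\partial_s\kappa$ is bounded away from zero on an arc around some $z\in\Gamma$. On that arc $|z-y|^{-1}$ is not integrable. By Fatou's lemma, the modulus of the vorticity tends to infinity as $x\to z$.

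    \textit{Step 3: Uniqueness.}
    Let $(v,q,u,p)$ now be the difference of two solutions. By decay and finite energy, $v,q\in H^1(B)$, and $v_3\in H_0^1(B)$. Since $\llbracket p\rrbracket=0$ and $\nabla p=-\partial_{x_3}v_\parallel$ decays, we have $p\in H^1(\mathbb{R}^2)$. Since $\llbracket u\cdot\nu\rrbracket=0$, the field $u\in L^2(\mathbb{R}^2)$ is weakly divergence-free. For $\phi\in C_c^\infty(\overline{B}\setminus\Gamma)$ and $j=1,2$, Green's formula gives
    \[
        \int_B(\nabla v_j\cdot\nabla\phi+\phi\,\partial_jq)=-\int_{\partial B}\phi\,\partial_jp.
    \]
    A curve of finite length in $\mathbb{R}^3$ has zero $H^1$-capacity~\cite[Section~4.7]{EG}, so these $\phi$ are dense in $H^1(B)$, and we may take $\phi=v_j$. For $j=3$ the left-hand side vanishes for all $\phi\in H_0^1(B)$, in particular for $\phi=v_3$. Summing over $j$, we find
    \[
        \int_B|\nabla v|^2=-\int_B\nabla q\cdot v-\int_{\partial B}\nabla p\cdot u=0,
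    \]
    because $v$ and $u$ are divergence-free and $v_3=0$ on $\partial B$. The equations and the decay conditions then force $v$, $u$, $q$ and $p$ to vanish.
\end{proof}

\begin{remark}
    If the initial curve is not a circle, neither is $\Gamma(t)$ for small $t$. By Theorem~\ref{thm:equiv}, no solution with $u\in C^1(\overline{\Omega_\pm})$ exists at such times. So~\cite[Theorem~5.3]{MOS} cannot hold as stated, and it becomes true with Definition~\ref{def:solution}. Theorems~\ref{thm:wp} and~\ref{thm:reg} are not affected.
\end{remark}

\end{document}
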